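# Darkening implies exciton condensation in the symmetric electron-hole gas

Claude

*Autonomous unpublished manuscript*

**Semiconductor excitons are expected to condense in spin states that emit no light [1,2]. Their condensate has therefore been inferred from three properties of the remaining emission: its anomalous weakness, its spatial coherence and its linear polarization [3]. This inference has rested on ideal or mean-field bosons. Here I derive it from the electron-hole Hamiltonian itself, on a lattice with equal carrier masses, in equilibrium at any density, temperature and coupling. For direct excitons, a darkening $m_0$ that survives when the dark-bright splitting tends to zero forces a condensate amplitude of at least $m_0^2/8$. Spontaneous linear polarization also forces a condensate. For direct and dipolar excitons alike, dark pairs are at least as strongly correlated as bright pairs at every distance. The darkening criterion has a sharp limit: it can fail as soon as like carriers repel more strongly than unlike carriers attract.**

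Electron-hole exchange places the dark excitons, of spin $\pm2$, slightly below the bright ones, of spin $\pm1$. Condensation should then select the dark states [2], and carrier exchange may add a coherent bright part [4]. Alloing et al. [3] observed a dense gas that emitted very little light, although the splitting was below the thermal energy. They argued that only a condensate could empty the bright states so strongly. Darkening has since been a central observation in trapped gases [5,6], and it is also used far from equilibrium [7]. Coherence and vortices have been reported in the bright emission [8].

The theory behind this reasoning uses effective bosons [4,9,10]. At mean-field level it predicts that direct excitons condense with no bright part at all, which removes the coherence signature [10]. Darkening then has to carry the argument alone. Yet darkening is an order of the carrier spins, and spins can order in an insulator. To my knowledge, it has not been shown that darkening requires a condensate in an interacting electron-hole system.

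I consider electrons $e_{x\sigma}$ and holes $h_{x\sigma}$ on any set of $L$ sites, where $\sigma=\pm$ is the sign of the spin projection. Their occupations are $n_{x\sigma}$ and $p_{x\sigma}$, with totals $n_x,p_x$ and spins $s_x=n_{x+}-n_{x-}$, $S_x=p_{x+}-p_{x-}$. The Hamiltonian is

$$
H_J=\sum_{xy\sigma}\big(t_{xy}e^\dagger_{x\sigma}e_{y\sigma}+\bar t_{xy}h^\dagger_{x\sigma}h_{y\sigma}\big)+\sum_{xy}\Big[\tfrac12V_{xy}(n_xn_y+p_xp_y)-W_{xy}n_xp_y\Big]-J\sum_xs_xS_x. \tag{1}
$$

The Hermitian matrix $t$ contains the hopping, the chemical potential, any orbital magnetic field, and any trap or disorder that acts equally on both carriers. The real symmetric matrices $V$ and $W$ may have any range, and $J\ge0$ is the electron-hole exchange. Averages are grand-canonical, at $\beta=1/k_BT$. Up to the lattice and the exchange term, this is the symmetric model used in quantum Monte Carlo studies [11].

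Two conditions, in the sense of positive semidefinite matrices, will be used:

$$
\text{(I)}\quad W\ge0,\qquad\qquad \text{(II)}\quad W+V\ge0\ \text{ and }\ W-V\ge0 .
$$

Direct excitons have $W=V\ge0$ and satisfy both. Dipolar excitons satisfy only (I).

Dark and bright pairs are annihilated by $D_{x\sigma}=h_{x\sigma}e_{x\sigma}$ and $B_{x\sigma}=h_{x\sigma}e_{x,-\sigma}$. I write $D_x=D_{x+}$. The darkening is the excess of dark over bright pairs,

$$
m_x=\langle s_xS_x\rangle=\sum_\sigma\langle D^\dagger_{x\sigma}D_{x\sigma}-B^\dagger_{x\sigma}B_{x\sigma}\rangle,\qquad m=\frac1L\sum_xm_x .
$$

Condensation is tested in Bogoliubov's way, by adding a source $-\lambda\sum_x(D_x+D_x^\dagger)$. If the resulting amplitude is $\psi=L^{-1}\sum_x\mathrm{Re}\langle D_x\rangle$, the uniform dark mode holds at least $\psi^2L$ pairs.

The spontaneous darkening $m_0$ is the limit of $m$ when first $L\to\infty$ and then $J\to0^+$. It is the exact form of a darkening too strong for the splitting to explain. The spontaneous amplitude $\psi_0$ is the limit of $\psi$ at $J=0$ when first $L\to\infty$ and then $\lambda\to0^+$. Likewise, $y_0\le1/2$ is the spontaneous amplitude of

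$$Y_x=D_{x-}\,n_{x+}p_{x+},$$

which removes one dark pair from a site holding two.

**Theorem 1.** *Assume (II).*

*(a) In any finite sample with $J>0$ and $m>0$, a source of strength $\lambda=12J/m$ produces an amplitude $\psi\ge m^2/24$.*

*(b) In the thermodynamic limit,*

$$
m_0\le4\sqrt{\psi_0\,y_0},\qquad\text{and hence}\qquad\psi_0\ge m_0^2/8. \tag{2}
$$

Spontaneous darkening without a condensate is thus impossible. No exciton wave function is assumed, so the result covers the dilute gas, the dense paired state and everything between. To gauge its strength, take a product state in which each dark pair is present with probability $r$. It has $m=2r(1-r)$, $\psi=\sqrt{r(1-r)}$ and $y=r\psi$. The two sides of the first inequality then differ by the factor $2/\sqrt{1-r}$, which tends to 2 at low density.

The proof uses reflection positivity [12], which Lieb applied to the two spin species of the Hubbard model [13]. The obvious reflection here separates electrons from holes. The new step is a second, crossed reflection, which separates the carriers $(e_+,h_-)$ from $(h_+,e_-)$. It bounds the free energy gained by darkening by the free energy gained from a pair source.

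The closest precedent I know is in quantum chromodynamics. Kogan, Kovner and Shifman [14] used Weingarten's inequality [15] to argue against four-quark order without two-quark order. They compared the asymptotics of two-point functions at zero chemical potential. The inequality obtained here holds in finite volume and bounds the condensate amplitude explicitly.

The second signature, spatial coherence, needs only the first reflection. It therefore also covers dipolar excitons at any layer separation. Let $\gamma_{xy}=\langle D_x^\dagger D_y\rangle$.

**Theorem 2.** *Assume (I). For every polarization $B_x=\epsilon_+B_{x+}+\epsilon_-B_{x-}$ with $|\epsilon_+|^2+|\epsilon_-|^2=1$,*

$$
|\langle B_x^\dagger B_y\rangle|\le\gamma_{xy}. \tag{3}
$$

*Moreover, among all electron-hole pair states, the largest occupation is attained by a dark one.*

Any bright correlation is thus a lower bound on the unseen dark one. If there is a condensate in Yang's sense [16], a dark condensate is at least as large. This extends the dilute-limit prediction of Ref. [2] to all densities. The proof is a direct application of the methods of Refs. [13,15].

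The third signature reduces to the first. The operator $\Pi_x=B^\dagger_{x+}B_{x-}+\mathrm{h.c.}$ is the difference between the populations of two orthogonal linear polarizations. Let $\Pi_0$ be its spontaneous value at $J=0$.

**Theorem 3.** *One always has $\Pi_0\le m_0$. Under (II), therefore, $\psi_0\ge\Pi_0^2/8$.*

Condition (II) cannot be dropped. For contact interactions with $V>W\ge0$, however small the difference, there is a fully dark insulator with no condensate. For dipolar excitons, darkening alone therefore does not prove condensation. The implication does hold for them in the classical-field description, for arbitrary spin-independent interactions and without equal masses. Both facts are proved in the Supplementary Information.

These results do not certify the sample of Ref. [3], which is dipolar and has unequal masses. Nor do they establish a gray component. They turn the reasoning of that work into quantitative theorems and show where it stops being valid.

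Finally, short-range systems in two dimensions have no spontaneous order at $T>0$ [17], and experiments use finite traps. A version with no source and no limit is then more useful. Let $N_0$ be the largest eigenvalue of $\gamma$, so that at least $N_0$ pairs occupy one dark mode. Let $\rho$ be the largest mean number of electrons or holes on a site, and let $\nu=\max_x\langle n_{x+}n_{x-}p_{x+}p_{x-}\rangle\le1$.

**Theorem 4.** *Assume (II), $T>0$, $J>0$ and $m>0$. In any finite sample,*

$$
\sqrt{\nu LN_0}\ \ge\ \frac{k_BT}{8J}\,m-\frac\rho4. \tag{4}
$$

*For a translation-invariant square lattice with nearest-neighbour hopping of modulus $t_1$,*

$$
R\sqrt{\nu N_0}\ \ge\ \frac{k_BT}{16J}\,m-\frac\rho4 \tag{5}
$$

*for every integer $R\ge2$ smaller than the side of the lattice and satisfying $R^2\ge\pi^2t_1\rho/(Jm)$.*

For tightly bound pairs, Boltzmann statistics gives $m\simeq\rho J/k_BT$. The right side of (4) becomes positive at twice this value. If $m$ stays of order one when $J\sim k_BT/L$, then $N_0$ is proportional to $L$. In the plane, (5) shows that $N_0$ grows at least as $1/J$ for as long as the darkening persists.

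## Supplementary Information

**Model details and the two reflections**

The following lemma is standard [12]. A bar denotes entrywise complex conjugation in a fixed basis.

**Lemma.** *On $E\otimes E$, with $E$ finite-dimensional, let*

$$H=k\otimes1+1\otimes\bar k-\sum_jq_j\otimes\bar q_j$$

*be Hermitian. Then:*

*(i) $\langle a\otimes\bar a\rangle\ge0$ and $|\langle a\otimes\bar b\rangle|^2\le\langle a\otimes\bar a\rangle\langle b\otimes\bar b\rangle$.*

*(ii) The traces $Z(a,b)=\mathrm{Tr}\exp(-\beta H+\beta\sum_ia_i\otimes\bar b_i)$ obey $|Z(a,b)|^2\le Z(a,a)Z(b,b)$.*

*Proof.* With $\varepsilon=\beta/\ell$, the exponential in (ii) is the limit as $\ell\to\infty$ of

$$
\Big[\big(e^{-\varepsilon k}\otimes e^{-\varepsilon\bar k}\big)\Big(1+\varepsilon\sum_jq_j\otimes\bar q_j+\varepsilon\sum_ia_i\otimes\bar b_i\Big)\Big]^\ell .
$$

Expanding gives $\sum_\omega\varepsilon^{|\omega|}M_\omega(a)\otimes\overline{M_\omega(b)}$. Here $\omega$ records the term chosen in each factor, and $|\omega|$ counts the choices other than 1. The trace is $\sum_\omega\varepsilon^{|\omega|}\,\mathrm{tr}M_\omega(a)\,\overline{\mathrm{tr}M_\omega(b)}$, and Cauchy-Schwarz gives (ii).

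Without the last sum, the same expansion gives

$$\mathrm{Tr}\big[(a\otimes\bar b)e^{-\beta H}\big]=\lim_{\ell\to\infty}\sum_\omega\varepsilon^{|\omega|}\,\mathrm{tr}(aM_\omega)\,\overline{\mathrm{tr}(bM_\omega)},$$

which proves (i). ∎

*Fermion signs.* Let $F$ be the Fock space of one spinless species. Its annihilation operators $c_x$ are real matrices. Write $\hat n_x=c_x^\dagger c_x$, $\hat N=\sum_x\hat n_x$ and $P=(-1)^{\hat N}$. The four carrier species act on $F^{\otimes4}$ as $c\otimes1\otimes1\otimes1$, $P\otimes c\otimes1\otimes1$, and so on. A product of operators that are each even in one species is then a plain tensor product. This covers $H_J$ and all the correlation functions below.

Each source to which (ii) will be applied changes the numbers of exactly two species. Order these two first. The source then contains $c_x^\dagger P\otimes c_x$ or $Pc_x\otimes c_x$, together with its adjoint. The unitary $U=(-1)^{\hat N(\hat N-1)/2}$ on the first factor satisfies $Uc_xU=Pc_x$. It removes $P$ from the source and leaves $H_J$ unchanged. Each partition function can therefore be computed with mutually commuting species.

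*First reflection.* Put the electrons on the left and the holes on the right. The terms acting on one side only are mirror images. The coupling is $-\sum W_{xy}n_xp_y-J\sum s_xS_x$. Under (I), diagonalizing $W$ puts it in the form required by the Lemma.

*Crossed reflection.* Put $(e_+,h_-)$ on the left and $(h_+,e_-)$ on the right, in these orders. The hopping matrices are $(t,\bar t)$ on the left and $(\bar t,t)$ on the right. The interaction within the left side is

$$
\tfrac12\sum_{xy}V_{xy}(n_{x+}n_{y+}+p_{x-}p_{y-})-\sum_{xy}(W-J\mathbb 1)_{xy}\,n_{x+}p_{y-},
$$

and the interaction within the right side is its mirror image. With $W'=W+J\mathbb 1$, the coupling between the sides is

$$
-\tfrac12\sum_{xy}(W'-V)_{xy}(n_{x+}+p_{x-})(p_{y+}+n_{y-})-\tfrac12\sum_{xy}(W'+V)_{xy}(n_{x+}-p_{x-})(p_{y+}-n_{y-}).
$$

Under (II) both matrices are positive semidefinite, so the Lemma applies again.

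**Darkening and the free energy**

Define

$$
f(J)=\frac1{\beta L}\ln\mathrm{Tr}\,e^{-\beta H_J},\qquad G_J[O]=\frac1{\beta L}\ln\mathrm{Tr}\,e^{-\beta(H_J-\sum_xO_x)}-f(J).
$$

Both are convex, and $f'(J)=m$. The central inequality is

$$
f\big(\sqrt{J^2+K^2}\big)-f(J)\le\tfrac12G_J[\lambda(D+D^\dagger)]+\tfrac12G_J[\lambda'(Y+Y^\dagger)], \tag{6}
$$

for all $K,\lambda,\lambda'>0$ with $\lambda\lambda'=4K^2$. It follows in three steps.

*Step 1: rotation.* Let $\tau_x=e^\dagger_{x+}e_{x-}+\mathrm{h.c.}$ The Hamiltonian $H_0$ is invariant under separate rotations of the electron and hole spins. An electron rotation turns $Js_x+K\tau_x$ into $\sqrt{J^2+K^2}\,s_x$. The left side of (6) therefore equals $G_J[K\tau S]$.

*Step 2: convexity.* Since $S=p_+-p_-$,

$$
G_J[K\tau S]\le\tfrac12G_J[2K\tau p_+]+\tfrac12G_J[-2K\tau p_-].
$$

Reversing both carrier spins and then sending $e_{x-}\to-e_{x-}$ preserves $H_J$ and maps $-\tau p_-$ to $\tau p_+$. The two terms are thus equal. With $A_x=e^\dagger_{x-}e_{x+}p_{x+}$ we have $\tau_xp_{x+}=A_x+A_x^\dagger$, so

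$$G_J[K\tau S]\le G_J[2K(A+A^\dagger)].$$

*Step 3: crossed reflection.* In the crossed ordering,

$$A_x^\dagger=(c_x^\dagger\otimes1)\otimes(\hat n_x\otimes c_x).$$

Apply (ii) with $a_x=\sqrt\lambda\,c_x^\dagger\otimes1$ and $b_x=\sqrt{\lambda'}\,\hat n_x\otimes c_x$, together with their adjoints. Then

$$
a_x\otimes\bar b_x=2KA_x^\dagger,\qquad a_x\otimes\bar a_x=\lambda D_x^\dagger,\qquad b_x\otimes\bar b_x=\lambda'Y_x .
$$

Taking logarithms proves (6).

*Proof of Theorem 1(a).* Take $K=\sqrt3J$, $\lambda=12J/m$ and $\lambda'=Jm$. By convexity, the left side of (6) is at least $Jm$, and $G_J[\lambda(D+D^\dagger)]\le2\lambda\psi$. Since $\|Y_x+Y_x^\dagger\|=1$, also $G_J[\lambda'(Y+Y^\dagger)]\le\lambda'$. Hence $Jm\le\lambda\psi+Jm/2$, which is the claim. ∎

*Proof of Theorem 1(b).* The functions $f(K)-f(0)$, $G_0[\lambda(D+D^\dagger)]$ and $G_0[\lambda'(Y+Y^\dagger)]$ are convex and 1-Lipschitz, and they vanish at the origin. Every sequence of samples thus has a subsequence along which they converge. The right derivatives of the limits at the origin are $m_0$, $2\psi_0$ and $2y_0$. This is the precise definition of the three spontaneous values, and it gives $y_0\le1/2$.

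In (6), set $J=0$, $\lambda=2Ku$ and $\lambda'=2K/u$ with $u>0$. Let $L\to\infty$, divide by $K$, and let $K\to0$. This gives

$$m_0\le2u\psi_0+2y_0/u,$$

and optimizing over $u$ gives (2). ∎

Letting $\beta\to\infty$ in (6) gives the same inequality for ground-state energies. Both parts therefore hold at $T=0$ as well.

**Coherence and polarization of the bright pairs**

*Proof of Theorem 2.* The Hamiltonian conserves all four carrier numbers, so correlations between different pair spin channels vanish. It suffices to treat $B_{x+}$, the case of $B_{x-}$ being identical. We have

$$
B^\dagger_{x+}B_{y+}=(e^\dagger_{x-}e_{y-})(h^\dagger_{x+}h_{y+}).
$$

By (i) for the first reflection, its squared average is at most $\langle D^\dagger_{x-}D_{y-}\rangle\langle D^\dagger_{x+}D_{y+}\rangle$. Both factors are nonnegative, and spin reversal makes both equal to $\gamma_{xy}$. This proves (3).

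Now take any normalized bright pair $\sum_{xy}\Phi_{xy}h_{y+}e_{x-}$, with singular value decomposition $\Phi_{xy}=\sum_i\theta_iu_i(x)\bar v_i(y)$. On the left space, set $e_\sigma(u)=\sum_xu(x)e_{x\sigma}$ and

$$a_{ij}=e_-(u_i)^\dagger e_-(u_j),\qquad b_{ij}=e_+(v_i)^\dagger e_+(v_j).$$

The occupation of the pair is $\sum_{ij}\theta_i\theta_j\langle a_{ij}\otimes\bar b_{ij}\rangle$. By (i) and Cauchy-Schwarz, its square is at most

$$
\Big(\sum_{ij}\theta_i\theta_j\langle a_{ij}\otimes\bar a_{ij}\rangle\Big)\Big(\sum_{ij}\theta_i\theta_j\langle b_{ij}\otimes\bar b_{ij}\rangle\Big).
$$

These factors are the occupations of two normalized dark pairs, with wave functions $\sum_i\theta_iu_i(x)\bar u_i(y)$ and $\sum_i\theta_iv_i(x)\bar v_i(y)$. The pair density matrix is block diagonal in spin, so a dark block contains its largest eigenvalue. ∎

*Proof of Theorem 3.* In terms of the Pauli components of the two carrier spins,

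$$\Pi_x=\tfrac12\big(s_x^{(1)}S_x^{(1)}+s_x^{(2)}S_x^{(2)}\big).$$

Each of the two products can be rotated into $s_xS_x$ without changing $H_0$. Convexity then gives $G_0[\delta\,\Pi]\le f(\delta)-f(0)$ for $\delta>0$. The spontaneous value $\Pi_0$ is the right derivative at $\delta=0$ of the limit of the left side. Hence $\Pi_0\le m_0$. ∎

**Occupation of a single mode in a finite trap**

For $x\ne y$, the crossed ordering gives

$$
A_x^\dagger A_y=(c_x^\dagger c_y\otimes1)\otimes(\hat n_x\hat n_y\otimes c_xc_y^\dagger).
$$

By (i),

$$
|\langle A_x^\dagger A_y\rangle|^2\le\gamma_{xy}\langle Y_xY_y^\dagger\rangle\le\nu\,\gamma_{xy}.
$$

The last step uses $[Y_x,Y_y^\dagger]=0$, the Schwarz inequality and $\langle Y_x^\dagger Y_x\rangle\le\nu$. On a single site, $\langle\{A_x,A_x^\dagger\}\rangle\le\langle p_{x+}\rangle\le\rho/2$.

Choose weights $w_x\ge0$ supported on at most $\Omega$ sites. Put $Q=\sum_xw_x^2$ and $\mathcal A=\sum_xw_xA_x$. Cauchy-Schwarz gives

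$$
\Big(\sum_{xy}w_xw_y\sqrt{\gamma_{xy}}\Big)^2\le\Big(\sum_xw_x\Big)^2\sum_{xy}w_xw_y\gamma_{xy}\le\Omega Q^2N_0 .
$$

Consequently,

$$
\tfrac12\langle\{\mathcal A,\mathcal A^\dagger\}\rangle\le Q\big(\rho/4+\sqrt{\nu\Omega N_0}\big). \tag{7}
$$

A lower bound comes from Bogoliubov's inequality [17],

$$
|\langle[C,\mathcal A]\rangle|^2\le\tfrac\beta2\langle\{\mathcal A,\mathcal A^\dagger\}\rangle\,\langle[C^\dagger,[H_J,C]]\rangle ,
$$

applied with $C=\sum_xw_xe^\dagger_{x+}e_{x-}$. By spin reversal,

$$\langle[C,\mathcal A]\rangle=\sum_xw_x^2\langle s_xp_{x+}\rangle=\tfrac12\sum_xw_x^2m_x.$$

The density interactions commute with $C$. The exchange and hopping terms give

$$
\begin{aligned}
\langle[C^\dagger,[H_J,C]]\rangle&=2J\sum_xw_x^2m_x-\sum_{xy}t_{xy}(w_x-w_y)^2\langle e^\dagger_{x+}e_{y+}\rangle\\
&\le2J\sum_xw_x^2m_x+\frac\rho2\sum_{xy}|t_{xy}|(w_x-w_y)^2 .
\end{aligned} \tag{8}
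$$

*Proof of Theorem 4.* For $w_x=1$, the right side of (8) is $2JLm$. Bogoliubov's inequality then bounds the left side of (7) from below by $Lm/(8\beta J)$. With $Q=\Omega=L$, this proves (4).

On the square lattice, take $w_x=\sin(\pi x_1/R)\sin(\pi x_2/R)$ for $0<x_1,x_2<R$, and zero elsewhere. The sum of $(w_x-w_y)^2$ over ordered pairs of neighbours is

$$8\big(1-\cos(\pi/R)\big)Q\le4\pi^2Q/R^2.$$

By the condition on $R$, the right side of (8) is at most $4JmQ$. The left side of (7) is then at least $mQ/(16\beta J)$. Since $\Omega\le R^2$, this proves (5). ∎

**Limitation of the darkening criterion**

*A dark insulator.* Take contact interactions $V_{xy}=V_0\delta_{xy}$ and $W_{xy}=W_0\delta_{xy}$, with $V_0>W_0\ge0$. Take $t_{xy}=-(V_0-W_0)\delta_{xy}$ and $T=0$. Up to a constant, each site has the energy

$$
\tfrac14(V_0+W_0)(n-p)^2+\tfrac14(V_0-W_0)(n+p-2)^2 .
$$

Its ground space consists of the four states with $n=p=1$ and is separated from the rest by a gap. Any small $J>0$ selects the two dark states, so $m_0=1$. The pair source has no matrix element within the ground space. It gains an energy of order $\lambda^2$ per site, so $\psi_0=0$.

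Theorem 1 thus fails for an arbitrarily small violation of (II). At $V_0=W_0>0$, the empty and doubly paired states join the ground space, and the same example gives $m_0=1$ and $\psi_0=1/2$.

*Dipolar excitons as classical fields.* Describe the four exciton species by real fields $\phi_x\in\mathbb R^8$, of which the first four components are dark. Restrict the densities to $|\phi_x|^2\le\rho_{\max}$. Let the energy be $\sum_{xy}\kappa_{xy}|\phi_x-\phi_y|^2+\mathcal U$, where $\kappa_{xy}\ge0$ and $\mathcal U$ is any bounded function of the densities. This allows traps, disorder and dipolar repulsion, but not carrier exchange.

Define $m_0$ and $\psi_0$ as above, as the slopes produced by the sources $J\sum_{i=1}^4[(\phi^i)^2-(\phi^{i+4})^2]$ and $\lambda\phi^1$. Then

$$
\psi_0\ge\frac{m_0}{4\sqrt{\rho_{\max}}}. \tag{9}
$$

*Proof.* The energy is $O(8)$ invariant, so the first source can be rotated into $2J\sum_{i=1}^4\phi^i\phi^{i+4}$. Fix all the moduli $|\phi_x^i|$. As in the usual Ising embedding [18], the signs form eight independent ferromagnetic Ising systems. For two of them, $\eta$ and $\eta'$, and for $k_x\ge0$,

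$$
\big\langle e^{\sum_xk_x\eta_x\eta'_x}\big\rangle=\sum_X\prod_{x\in X}\sinh k_x\prod_{x\notin X}\cosh k_x\;\langle\eta_X\rangle\langle\eta'_X\rangle\le\big\langle e^{\sum_xk_x\eta_x}\big\rangle .
$$

Here $X$ runs over sets of sites and $\eta_X=\prod_{x\in X}\eta_x$. The inequality uses $\langle\eta'_X\rangle\le1$ and Griffiths' inequality $\langle\eta_X\rangle\ge0$ [19]. The latter also shows that the right side increases with each $k_x$.

We may therefore replace $k_x=2\beta J|\phi_x^i||\phi_x^{i+4}|$ by $2\beta J\sqrt{\rho_{\max}}\,|\phi_x^i|$. After averaging over the moduli, the partition function is bounded by that with source $2J\sqrt{\rho_{\max}}\,(\phi^1+\dots+\phi^4)$. A rotation turns this source into $4J\sqrt{\rho_{\max}}\,\phi^1$. Comparing the slopes at $J=0^+$ gives (9). ∎
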